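\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\title[On the Ricci equation at degenerate points]{Local existence and non-existence of metrics with prescribed degenerate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\SM}{\mathcal{S}(M)}

\begin{document}
\begin{abstract}
The local prescribed Ricci curvature problem asks whether a symmetric tensor $R$ on a manifold of dimension $n\geq3$ is, near a given point, the Ricci tensor of a Riemannian metric.

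DeTurck proved in 1981 that the answer is positive wherever $R$ is nondegenerate. However, a generic tensor may degenerate along a hypersurface, and his theorem says nothing there.

We settle the problem for generic smooth tensors: for all $R$ in a residual set, the equation $\Ric(g)=R$ is solvable near a point if and only if $R$ is nondegenerate at that point. We also settle it for all analytic tensors at the simple zeros of $\det R$: a solution exists if and only if an explicit quadratic form, built from the first jet of $R$, is indefinite.

The Ricci equation thus behaves like the equation of H. Lewy. It may be solvable to infinite order at a point and have no solution in any neighbourhood of that point.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a manifold of dimension $n\geq3$ and let $\SM$ be the space of smooth symmetric covariant $2$-tensors on $M$. Given $R\in\SM$, the prescribed Ricci curvature problem consists in finding a Riemannian metric $g$ such that
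\begin{equation}\label{main}
\Ric(g)=R.
\end{equation}
This system has as many equations as unknowns. It is not elliptic, because it is invariant under diffeomorphisms, and each solution has to satisfy the Bianchi identity
\[\dv_gR-\tfrac12\,d\tr_gR=0.\]
For this reason, even the existence of a solution near a given point $p$ is a real question.

In \cite{DeT}, D. DeTurck proved that such a local solution exists whenever $R(p)$ is nondegenerate. He also observed that some hypothesis is needed: there are degenerate tensors for which no Riemannian metric satisfies the Bianchi identity at $p$. Accounts of these results are given in \cite[Chapter 5]{Besse} and \cite{Kaz}. They leave open the question of deciding which degenerate tensors are locally Ricci tensors.

On closed manifolds, R. Hamilton \cite{Ham} solved (\ref{main}), up to a constant factor, for tensors close to the Ricci tensor of the round sphere. P. Delano\"e \cite{Del} extended this perturbative theory. These results also concern nondegenerate tensors.

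The closest earlier work on the degenerate case is that of DeTurck and H. Goldschmidt \cite{DG}. They considered tensors of constant rank whose kernel is integrable, and obtained analytic solutions under further conditions. Degenerate tensors of constant rank are very special, however. The typical degeneracy, which survives all small perturbations, is the change of sign of one eigenvalue across a hypersurface. To our knowledge, no criterion of solvability was available in that situation, and all the known local obstructions could be read on a finite jet of $R$.

Here we treat this typical degeneracy. To a simple zero $p$ of $\det R$ is attached a quadratic form $C_p$. We prove that (\ref{main}) has a formal solution at $p$ exactly when $C_p$ is indefinite, and that it then has an analytic solution if $R$ is analytic (Theorem \ref{analytic}). In the smooth category the answer is the opposite. Solvability can always be destroyed by a perturbation that vanishes on one side of the hypersurface (Theorem \ref{flat}), and a generic smooth tensor is not a Ricci tensor near any of its degenerate points, whatever their rank (Theorem \ref{generic}). DeTurck's sufficient condition is therefore necessary for generic tensors.

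Several ingredients of the proofs are classical. The existence part uses the gauge reduction of Y. Four\`es-Bruhat \cite{FB} and DeTurck, and a Fuchsian system of the kind studied in \cite{BG}. In the non-existence part, the use of Baire's theorem goes back to H. Lewy \cite{Lewy}, and that of concentrated solutions of the adjoint equation to L. H\"ormander \cite{Hor}. As (\ref{main}) is nonlinear and its solutions are far from unique, we also need to find two solutions that are extremely close to each other. We obtain them by a counting argument, similar in spirit to the one used by N. Mandache \cite{Man} for inverse problems.

\section{Problem setting}
We fix here the terminology and describe a symmetric tensor near a simple zero of its determinant. Manifolds are second countable, of dimension $n\geq3$, and metrics are positive definite. Repeated indices are summed. The space $\SM$ carries the Fr\'echet topology of $C^\infty$ convergence on compact sets.

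\subsection{Local solvability}
\begin{defi}
A tensor $R\in\SM$ is \emph{solvable at $p$} if there is a metric $g$ of class $C^4$ on a neighbourhood of $p$ such that $\Ric(g)=R$ on this neighbourhood.
\end{defi}
We will use DeTurck's theorem in the following form.
\begin{thm}[\cite{DeT}]\label{deturck}
If $R\in\SM$ is nondegenerate at $p$, then $R$ is the Ricci tensor of a smooth metric in a neighbourhood of $p$.
\end{thm}

\subsection{Simple points}
\begin{defi}
A point $p$ is a \emph{simple point} of $R$ if, in local coordinates, $\det R(p)=0$ and $d(\det R)_p\neq0$.
\end{defi}
By the implicit function theorem, the tensors having a simple point in a given open set form an open subset of $\SM$.
\begin{lem}\label{normal}
Near a simple point $p$ one can write
\begin{equation}\label{dec}
R=\lambda\,\theta\otimes\theta+\bar R,
\end{equation}
where $\lambda(p)=0$, $d\lambda\neq0$, $\theta$ is a $1$-form, $\bar R$ is nondegenerate on $\ker\theta$, and $\bar R(\xi,\cdot)=0$ for a vector field $\xi$ with $\theta(\xi)=1$. These objects can be chosen analytic if $R$ is analytic.
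\end{lem}
\begin{proof}
The differential of the determinant vanishes at matrices of corank at least two, so $\ker R(p)$ is a line. Choose $\theta$ non-zero on this line. Then $R$ is nondegenerate on $\ker\theta$ near $p$. Let $\xi$ be the vector field that is $R$-orthogonal to $\ker\theta$ and satisfies $\theta(\xi)=1$, and set $\lambda=R(\xi,\xi)$. This gives (\ref{dec}), and $\det R$ is the product of $\lambda$ by a non-vanishing function.
\end{proof}
We denote by $\Sigma$ the hypersurface $\{\lambda=0\}$.

\subsection{The form $C$}
In local coordinates $z=(z^1,\ldots,z^n)$, we set
\[[R]_{ij,l}=\tfrac12(\p_iR_{jl}+\p_jR_{il}-\p_lR_{ij}),\qquad C_{ij}=[R]_{ij,l}\,\xi^l.\]
For a torsion-free connection with Christoffel symbols $\Gamma^k_{ij}$, we have
\begin{equation}\label{cov}
\tfrac12(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij})=[R]_{ij,l}-\Gamma^k_{ij}R_{kl}.
\end{equation}
Since $\xi(p)$ spans $\ker R(p)$, it follows that $C_p$ is a quadratic form on $T_pM$, determined by the first jet of $R$ up to a non-zero factor. It is familiar from the study of metrics that change signature \cite{Kos}. From $2C_{ij}\xi^j=\xi^j\xi^l\p_iR_{jl}$ we get
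\begin{equation}\label{Cxi}
2C_{ij}\xi^j=\p_i\lambda-2\lambda\,\theta_j\p_i\xi^j.
\end{equation}
In particular $2C(\xi,\cdot)=d\lambda$ along $\Sigma$, so $C_p\neq0$.

\section{The reduced system}\label{reduced}
In this section the coordinates and $\theta,\xi,\bar R$ are fixed, while $\lambda$ may be any smooth function, and $R$ is defined by (\ref{dec}). For a metric $g$ we write
\[\Gamma^k=g^{ij}\Gamma^k_{ij},\qquad \Box=g^{ab}\p_a\p_b,\qquad \beta(g,R)=\dv_gR-\tfrac12d\tr_gR,\]
and we regard $\Gamma=\Gamma^k\p_k$ as a vector field. By (\ref{cov}),
\[\beta(g,R)_l=g^{ij}[R]_{ij,l}-R_{lk}\Gamma^k.\]
Where $R$ is invertible, the Bianchi identity determines $\Gamma$. In our situation one component of $\Gamma$ escapes, and we keep it as a new unknown $w$.

\begin{defi}
Let $\sigma$ be the section of $\ker\theta$ such that $\bar R(\sigma,X)=g^{ij}[R]_{ij,l}X^l$ for all $X\in\ker\theta$. Given a metric $g$ and a function $w$, we set
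\[V=\Gamma-w\xi-\sigma,\qquad D=\lambda w-g^{ij}C_{ij}.\]
The \emph{reduced equation} for the pair $(g,w)$ is
\begin{equation}\label{red}
\Ric(g)-\tfrac12L_Vg=R.
\end{equation}
\end{defi}
Evaluating both sides on $\xi$ and on $\ker\theta$, we obtain the identity
\begin{equation}\label{bianchi}
\beta(g,R)=-D\,\theta-R(V,\cdot).
\end{equation}

\begin{lem}\label{direct}
If $g$ is of class $C^3$, $\Ric(g)=R$ and $w=\theta(\Gamma)$, then $V=0$ and $D=0$. In particular, (\ref{red}) holds.
\end{lem}
\begin{proof}
We have $\beta(g,R)=0$ and $\theta(V)=0$. Evaluating (\ref{bianchi}) on $\ker\theta$ gives $V=0$, and then $D=0$.
\end{proof}

By a \emph{lower order term} we mean a smooth function of $(z,g,\p g,w,\lambda,\p\lambda,\p^2\lambda)$ that depends only on $\theta,\xi,\bar R$ and the coordinates. Those occurring below are analytic when these data are analytic. We also set
\[Y=g^{ab}\p_a\lambda\,\p_b,\qquad P=\lambda\Box+3Y,\qquad v=\theta^\sharp-\tfrac12|\theta|_g^2\,\xi.\]
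The vector field $v$ never vanishes, because $\theta(v)=\frac12|\theta|_g^2$.

\begin{prop}\label{system}
There are lower order terms $F^{ij}$, $F$ and $b^a$ such that (\ref{red}) is equivalent to
\begin{equation}\label{eqg}
\Box g^{ij}+(g^{ia}\xi^j+g^{ja}\xi^i)\p_aw=F^{ij},
\end{equation}
and such that, when (\ref{eqg}) holds, the equation $\Box D=0$ is equivalent to
\begin{equation}\label{eqw}
Pw+\lambda b^a\p_aw=v^c\,\Box\p_c\lambda+F.
\end{equation}
\end{prop}
\begin{proof}
Write $\equiv$ for equality modulo lower order terms. The coordinate expression of the Ricci tensor \cite{DK} reads, with raised indices,
\[2\Ric^{ij}\equiv\Box g^{ij}+g^{ia}\p_a\Gamma^j+g^{ja}\p_a\Gamma^i.\]
Moreover $(L_Vg)^{ij}\equiv g^{ia}\p_aV^j+g^{ja}\p_aV^i$, and $\p\sigma\equiv0$ because $\sigma$ is a function of $(z,g,\lambda,\p\lambda)$. This gives (\ref{eqg}).

The part of $C_{ij}$ that contains derivatives of $\lambda$ is
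\[\tfrac12\big(\theta_j\p_i\lambda+\theta_i\p_j\lambda-\theta_i\theta_j\,\xi^c\p_c\lambda\big),\]
so that $g^{ij}\Box C_{ij}\equiv v^c\Box\p_c\lambda$. Hence
\[\Box D\equiv\lambda\Box w+2Yw-C_{ij}\Box g^{ij}-v^c\Box\p_c\lambda.\]
Finally, (\ref{eqg}) and (\ref{Cxi}) give
\[-C_{ij}\Box g^{ij}\equiv2C_{ij}\xi^jg^{ia}\p_aw=Yw+\lambda b^a\p_aw,\qquad b^a=-2g^{ia}\theta_j\p_i\xi^j.\qedhere\]
\end{proof}

\section{The analytic Cauchy problem}\label{cauchy}
We now solve the reduced system with data on $\Sigma$. We use coordinates $z=(x,y)$ centred at the simple point $p$, with $z^1=x=\lambda$. Greek indices refer to $y=(z^2,\ldots,z^n)$. All objects are germs at $p$.

\subsection{The Cauchy data}
Let $\gamma$ be the metric induced by $g$ on $\Sigma$, let $\mathbf n$ be a unit normal and let $K$ be the second fundamental form, the tangential part of $\frac12L_{\mathbf n}g$. Put $G(T)=T-\frac12(\tr_gT)g$ for a symmetric tensor $T$. By the equations of Gauss and Codazzi, the condition
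\begin{equation}\label{constraint}
G(\Ric(g)-R)(\mathbf n,\cdot)=0\quad\text{along }\Sigma
\end{equation}
takes the form
\begin{equation}\label{GC}
(\tr_\gamma K)^2-|K|_\gamma^2=f,\qquad \dv_\gamma K-d\tr_\gamma K=\eta,
\end{equation}
where the function $f$ and the $1$-form $\eta$ on $\Sigma$ depend only on $R$ and on the restrictions of the $g_{ij}$ to $\Sigma$. Thus (\ref{constraint}) is a condition on the Cauchy data of $g$.

\begin{lem}\label{K}
For all analytic $\gamma,f,\eta$, the system (\ref{GC}) has an analytic solution $K$.
\end{lem}
\begin{proof}
Write $\gamma=ds^2+\gamma_s$ in Gaussian coordinates, and take an orthonormal frame $e_0=\p_s,e_1,\ldots,e_d$, where $d=n-2\geq1$. We look for $K$ with $K_{00}=a$, $K_{0I}=k_I$ and $K_{IJ}=\rho\,\delta_{IJ}$ for $1\leq I,J\leq d$. The first equation becomes
\[2d\,a\rho+d(d-1)\rho^2-2\textstyle\sum_Ik_I^2=f,\]
and determines $a$ as long as $\rho\neq0$. In the second equation, the only terms with an $s$-derivative of an unknown are $-d\,\p_s\rho$ in the component $e_0$, and $\p_sk_I$ in the component $e_I$. After substitution of $a$, this is a Cauchy--Kovalevskaya system for $(\rho,k_I)$. We solve it with $\rho=1$ and $k_I=0$ on $\{s=0\}$.
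\end{proof}

\begin{prop}\label{data}
If $R$ is analytic and $C_p$ is indefinite, there are analytic values of $g$, $\p_xg$ and $w$ along $\Sigma$ for which (\ref{constraint}) holds and
\[D=\p_xD=0,\qquad V=0\qquad\text{along }\Sigma.\]
\end{prop}
\begin{proof}
Since $C_p$ is indefinite, there is a constant positive definite matrix $(a^{ij})$ with $a^{ij}C_{ij}(p)=0$. Along $\Sigma$ we set
\[g^{ij}=a^{ij}-\frac{a^{kl}C_{kl}}{\sum_{k,l}C_{kl}^2}\,C_{ij}.\]
This matrix is positive definite near $p$ and $g^{ij}C_{ij}=0$, that is, $D=0$ on $\Sigma$.

Once $g$ is fixed along $\Sigma$, prescribing $K$ amounts to prescribing the $\p_xg_{\alpha\beta}$. We choose them by Lemma \ref{K}, so that (\ref{constraint}) holds. The remaining freedom is the addition of $\nu_iX_j+\nu_jX_i$ to $\p_xg_{ij}$, where $\nu=dx$ and $X$ is any vector field along $\Sigma$. Whatever $X$ is, we define $w=\p_x(g^{ij}C_{ij})$ on $\Sigma$, which means that $\p_xD=0$ there.

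The vector $X$ contributes $|\nu|^2X$ to $\Gamma$ and $-2C(\nu^\sharp,X)$ to $w$. Therefore $V|_\Sigma$ is an affine function of $X$, with linear part
\[X\mapsto|\nu|^2X+2C(\nu^\sharp,X)\,\xi.\]
By (\ref{Cxi}), the determinant of this map is $|\nu|^{2n-2}\big(|\nu|^2+2C(\nu^\sharp,\xi)\big)=2|\nu|^{2n}$. We may thus choose $X$ so that $V|_\Sigma=0$.
\end{proof}

\subsection{A Fuchsian system}
The hypersurface $\Sigma$ is characteristic for (\ref{eqw}). The recursion on Taylor coefficients is nevertheless triangular, with non-zero diagonal.

\begin{lem}\label{fuchs}
Let $\Lambda$ be a constant diagonal matrix with non-negative entries and let $H$ be analytic near the origin. Then the problem
\[x\p_xW+\Lambda W=x\,H(x,y,W,\p_yW),\qquad W|_{x=0}=0,\]
has a unique formal solution, and this solution converges.
\end{lem}
\begin{proof}
If $W=\sum_{k\geq1}W_k(y)x^k$, then $(k+\Lambda)W_k$ is the coefficient of $x^{k-1}$ in $H(x,y,W,\p_yW)$, which involves only $W_1,\ldots,W_{k-1}$. Hence the Taylor coefficients of $W$ are polynomials in those of $H$. The coefficients of these polynomials are non-negative, and they are largest for $\Lambda=0$. So $W$ is majorized by the solution of $\p_xW=H^+(x,y,W,\p_yW)$, $W|_{x=0}=0$, where $H^+$ is a convergent majorant of $H$. That solution converges by the Cauchy--Kovalevskaya theorem.
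\end{proof}

\begin{prop}\label{evolution}
If $R$ is analytic, the system (\ref{eqg}), (\ref{eqw}) has an analytic solution with any given analytic values of the metric $g$, of $\p_xg$ and of $w$ along $\Sigma$.
\end{prop}
\begin{proof}
Take as unknowns $U=(g^{ij},\p_ag^{ij},w,\p_\alpha w)$ and $q=\p_xw$. Since $\lambda=x$, we have $\Box\p_c\lambda=0$ and $Yw=g^{11}q+g^{1\alpha}\p_\alpha w$. After division by $g^{11}$, the usual reduction to first order gives
\[\p_xU=H_1,\qquad (x\p_x+3)q=B(z,U)+xH_2,\]
where $B$ is analytic and $H_1,H_2$ are analytic functions of $(z,U,q,\p_yU,\p_yq)$. For $\hat q=q-\frac13B(z,U)$, the second equation becomes
\[(x\p_x+3)\hat q=x\big(H_2-\tfrac13B_x-\tfrac13B_UH_1\big).\]
We apply Lemma \ref{fuchs} to $W=(U-U|_\Sigma,\hat q)$, the entries of $\Lambda$ being $0$ and $3$. The components of $U$ that stand for $y$-derivatives are indeed these derivatives, since the differences vanish on $\Sigma$ and do not depend on $x$.
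\end{proof}

These propositions yield our first result.

\begin{thm}\label{analytic}
Let $p$ be a simple point of $R\in\SM$. The following are equivalent:
\begin{enumerate}
\item the form $C_p$ is indefinite;
\item there is a smooth metric $g$ such that $\Ric(g)-R$ vanishes to infinite order at $p$.
\end{enumerate}
If $R$ is analytic near $p$, these conditions hold if and only if $R$ is solvable at $p$, and there is then an analytic solution.
\end{thm}
\begin{proof}
If the second condition holds, or if $R$ is solvable at $p$, then $\beta(g,R)$ vanishes at $p$. Evaluating it on $\xi$ gives $g^{ij}C_{ij}(p)=0$. As $C_p\neq0$, this form is indefinite.

Conversely, let $C_p$ be indefinite, and assume first that $R$ is analytic. Let $(g,w)$ be given by Proposition \ref{evolution} with the data of Proposition \ref{data}. By Proposition \ref{system}, equation (\ref{red}) holds and $\Box D=0$. Since $D$ is analytic with zero Cauchy data, $D=0$.

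On $\Sigma$ we have $V=0$, so that (\ref{red}) and (\ref{constraint}) give
\[0=G(L_Vg)(\mathbf n,\cdot)=g(\nabla_{\mathbf n}V,\cdot).\]
Thus $V$ has zero Cauchy data. Applying $\beta(g,\cdot)$ to (\ref{red}) and using (\ref{bianchi}), we find
\[\nabla^i\nabla_iV_l+\Ric(g)_{lk}V^k=2R_{lk}V^k.\]
Hence $V=0$ and $\Ric(g)=R$.

If $R$ is only smooth, we replace it by its Taylor series at $p$. Each step above is an algebraic operation or a recursion on Taylor coefficients, and remains valid for formal power series. We obtain a formal solution, and Borel's lemma gives the required metric.
\end{proof}

\section{Comparing two solutions}\label{compare}
We turn to the smooth category. Let $R_0=x\,\theta\otimes\theta+\bar R$ be a smooth tensor as in Lemma \ref{normal}, written in coordinates $z=(x,y)$ on a neighbourhood of a closed cube $Q$ centred at the origin. For a function $u$ we set
\[R_u=R_0+u\,\theta\otimes\theta.\]
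This is the tensor (\ref{dec}) with $\lambda=x+u$ and with the same $\theta,\xi,\bar R$.

\begin{defi}
We denote by $\G_A(Q)$ the set of metrics on $Q$ such that all $g_{ij}$ and $g^{ij}$ have norm at most $A$ in $C^{3,1}(Q)$.
\end{defi}

Let $u,\tilde u$ be smooth functions whose derivatives of order at most four are bounded by $\frac12$, and let $g,\tilde g\in\G_A(Q)$ satisfy $\Ric(g)=R_u$ and $\Ric(\tilde g)=R_{\tilde u}$. With $w,\tilde w$ as in Lemma \ref{direct}, we set
\[h^{ij}=g^{ij}-\tilde g^{ij},\qquad \omega=w-\tilde w,\qquad \mu=u-\tilde u.\]
The symbols $\lambda,\Box,Y,P,v$ refer to $g$ and $u$. The letter $\Lo$ stands for any linear combination of the components of $h,\p h,\mu,\p\mu,\p^2\mu$ whose coefficients are bounded in $C^{0,1}(Q)$ in terms of $R_0$, $Q$ and $A$ only. The constants $c$ never depend on $u,\tilde u,g,\tilde g$.

\begin{lem}\label{difference}
We have $\omega=\Lo$, $\lambda\,\p_a\omega=\Lo$, and
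\begin{gather}
\Box h^{ij}+(g^{ia}\xi^j+g^{ja}\xi^i)\p_a\omega=\Lo,\label{dg}\\
P\omega=v^c\,\Box\p_c\mu+\Lo.\label{dw}
\end{gather}
\end{lem}
\begin{proof}
Here $w=\theta(\Gamma)$ is a function of $(z,g,\p g)$. By the mean value formula, the difference of the values of a lower order term on our two solutions is therefore of the form $\Lo$. This applies to $w$ itself. It also applies to
\[\lambda\,\p_aw=\p_a(g^{ij}C_{ij})-w\,\p_a\lambda,\]
where we have used $D=0$, and hence to the term $\lambda b^a\p_aw$ of (\ref{eqw}). In particular $\lambda\p_a\omega=(\lambda\p_aw-\tilde\lambda\p_a\tilde w)-\mu\,\p_a\tilde w=\Lo$.

Both solutions satisfy (\ref{eqg}) and (\ref{eqw}), by Lemma \ref{direct}, and we subtract these equations. The differences of the leading coefficients are combinations of $h,\mu,\p\mu$. They multiply $\p^2\tilde g$, $\p\tilde w$, $\p^2\tilde w$ or $\p^3\tilde\lambda$, all of which are bounded in $C^{0,1}$.
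\end{proof}

Although $P$ degenerates on $\Sigma$, this system gains one derivative.

\begin{prop}\label{gain}
Let $Q'\subset Q''\subset Q$ be closed cubes, with $Q'$ in the interior of $Q''$. Then
\[\|h\|_{H^2(Q')}\leq c\big(\|h\|_{H^1(Q'')}+\|\mu\|_{H^3(Q)}\big).\]
\end{prop}
\begin{proof}
Let $E=\|h\|_{H^1(Q'')}+\|\mu\|_{H^3(Q)}$. Put $\zeta=\chi\omega$, where $\chi$ is a cut-off function supported in the interior of $Q''$ and equal to $1$ near $Q'$. Since
\[P\zeta=\chi P\omega+2\lambda g^{ab}\p_a\chi\,\p_b\omega+\omega P\chi,\]
Lemma \ref{difference} gives $\|P\zeta\|_{L^2}+\|\lambda\p\zeta\|_{L^2}\leq cE$. Integrating by parts twice, we have
\begin{align*}
\int\lambda\,\Box\zeta\;Y\zeta\,dz
&=-\int(Y\zeta)^2dz-\frac12\int\lambda\,Y\big(|d\zeta|_g^2\big)dz+O\big(\|\lambda\p\zeta\|_{L^2}\|\p\zeta\|_{L^2}\big)\\
&=-\int(Y\zeta)^2dz+\frac12\int|d\lambda|_g^2|d\zeta|_g^2\,dz+O\big(E\|\p\zeta\|_{L^2}\big).
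\end{align*}
Therefore
\[2\int(Y\zeta)^2dz+\frac12\int|d\lambda|_g^2|d\zeta|_g^2\,dz\leq\int P\zeta\;Y\zeta\,dz+cE\|\p\zeta\|_{L^2}\leq cE\|\p\zeta\|_{L^2}.\]
As $\p_x\lambda\geq\frac12$, we obtain $\|\p\zeta\|_{L^2}\leq cE$. By (\ref{dg}), the $L^2$ norm of $\Box h$ on a fixed neighbourhood of $Q'$ is then at most $cE$. The interior $H^2$ estimate for the elliptic operator $\Box$ concludes the proof.
\end{proof}

\section{The model operator}
Freezing the metric in $P$ at a point of $\Sigma$ leads to the operator $x\Delta+3\langle\nabla x,\nabla\,\cdot\,\rangle$. In this section, $\langle\cdot,\cdot\rangle$, $|\cdot|$, $\nabla$ and $\Delta$ refer to a constant metric $g_0$ on $\R^n$, and $\Pi$ is the hyperplane $\{x=0\}$. The adjoint equation is
\begin{equation}\label{adjoint}
\dv(2\Phi\nabla x-x\nabla\Phi)=0.
\end{equation}
It has non-zero solutions that decay at infinity, and they are the source of the obstruction. We build them from potentials with poles on $\Pi$, as in axially symmetric potential theory \cite{Wei}.

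\begin{defi}
Let $\phi(z)=|z|^{3-n}/(3-n)$ if $n>3$, and $\phi(z)=\log|z|$ if $n=3$. For $a\in C_c^\infty(\Pi)$ orthogonal to the polynomials of degree at most three, we set
\[\Phi_a(z)=\int_\Pi a(y)\,\phi(z-y)\,dy.\]
\end{defi}

\begin{lem}\label{test}
The function $\Phi_a$ is of class $C^1$ on $\R^n$, satisfies (\ref{adjoint}) in the sense of distributions, and
\begin{equation}\label{decay}
|\Phi_a(z)|+(1+|z|)\,|\nabla\Phi_a(z)|\leq c\,(1+|z|)^{-n-1}.
\end{equation}
For fixed $a$, the constant is uniform when $g_0$ stays in a compact set.
\end{lem}
\begin{proof}
Away from the origin, $\nabla\phi=|z|^{1-n}z$ and $\Delta\phi=|z|^{1-n}$. Hence
\[\dv(2\phi\nabla x-x\nabla\phi)=\langle\nabla\phi,\nabla x\rangle-x\Delta\phi=0.\]
This vector field is $o(|z|^{1-n})$ at the origin, so its divergence vanishes as a distribution. Equation (\ref{adjoint}) is invariant under translations along $\Pi$, and thus holds for $\Phi_a$. The singularities of $\phi$ and $\nabla\phi$ are $O(|z|^{2-n})$. They are uniformly integrable on $\Pi$, which has dimension $n-1$, so $\Phi_a$ is $C^1$. Finally, (\ref{decay}) follows from Taylor's formula in $y$, since the moments of $a$ vanish up to order three and $\p^k\phi=O(|z|^{3-n-k})$ for $k=4,5$.
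\end{proof}

From now on, $\psi\geq0$ is a fixed non-zero smooth function with compact support in $\{x>0\}$.

\begin{lem}\label{pairing}
For every constant metric $g_0$ and every vector $v_0\neq0$, one can choose $a$ so that
\[I(g_0,v_0,a)=\int_{\R^n}\Phi_a\;v_0^c\,\Delta\p_c\psi\,dz\neq0.\]
Moreover $I$ is continuous in $(g_0,v_0)$.
\end{lem}
\begin{proof}
The function $\Phi_a$ is smooth on the support of $\psi$. Integration by parts gives $I=(n-1)\int_\Pi aJ\,dy$, where
\[J(y)=\int\psi(z)\,\frac{\langle v_0,z-y\rangle}{|z-y|^{n+1}}\,dz.\]
The continuity follows. If $v_0$ is orthogonal to $\Pi$, then $\langle v_0,z-y\rangle$ is a non-zero multiple of $x$, so $J$ does not vanish. Otherwise, let $v_1\neq0$ be the orthogonal projection of $v_0$ on $\Pi$. Then $J(-sv_1)>0$ for large $s$. In both cases $J$ is not identically zero and tends to zero at infinity, so it is not a polynomial. Hence some $a\in C_c^\infty(\Pi)$ is orthogonal to the polynomials of degree at most three, but not to $J$.
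\end{proof}

\section{Construction of tensors without solutions}
We keep the notation of Section \ref{compare}. We first exclude the solutions that obey a given bound, and then apply Baire's theorem.

\begin{prop}\label{key}
For all $A>0$, $k\in\N$ and $\varepsilon>0$, there is a smooth function $u$, compactly supported in the interior of $Q\cap\{x>0\}$, such that $\|u\|_{C^k}<\varepsilon$ and $R_u$ is not the Ricci tensor of any element of $\G_A(Q)$.
\end{prop}
\begin{proof}
We may assume $k\geq4$ and $\varepsilon\leq\frac12$. Suppose that every such $u$ admits a solution in $\G_A(Q)$. Let $N=k+1$ and, for small $r>0$, set
\[m=\lfloor r^{-1/2}\rfloor,\qquad \ell=r^{1/(4n)},\qquad \kappa=r^{N-3+n/2}.\]
The constants below do not depend on $r$.

\emph{Step 1: a large family of perturbations.}
Since $\dim\Sigma\geq2$, we can choose points $p_1,\ldots,p_m$ of $\Sigma\cap\frac14Q$ at mutual Euclidean distances at least $2r^{1/2}$. For $t\in\{0,1\}^m$, let
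\[u_t(z)=r^N\sum_{j=1}^mt_j\,\psi\Big(\frac{z-p_j}{r}\Big).\]
The terms have disjoint supports, so
\[\|u_t\|_{C^k}\leq cr,\qquad \|u_t-u_{\tilde t}\|_{H^3}\leq c\sqrt m\,\kappa.\]
For small $r$, our assumption provides metrics $g_t\in\G_A(Q)$ with $\Ric(g_t)=R_{u_t}$.

\emph{Step 2: two very close solutions.}
Let $L=4n(N+n)$, so that $\ell^L\leq\kappa$. Fix strictly decreasing concentric cubes $Q=Q_0\supset\cdots\supset Q_L=\frac12Q$, and divide each $Q_i$ into equal subcubes with side between $\ell/2$ and $\ell$. To each $t$ we attach the averages, over all these subcubes, of the components of $g_t^{-1}$ and of their first derivatives, rounded down to multiples of $\kappa$. This list has at most $c\ell^{-n}$ entries, all bounded. The number of possible lists is therefore at most
\[\exp\big(c\,r^{-1/4}\log(1/r)\big),\]
which is less than $2^m$ for small $r$. So two indices $t\neq\tilde t$ have the same list.

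We apply Section \ref{compare} to $g=g_t$ and $\tilde g=g_{\tilde t}$. The Poincar\'e inequality on the subcubes gives
\[\|h\|_{H^1(Q_i)}\leq c\,\ell\,\|h\|_{H^2(Q_i)}+c\kappa.\]
By Proposition \ref{gain},
\[\|h\|_{H^2(Q_{i+1})}\leq c\,\ell\,\|h\|_{H^2(Q_i)}+c\sqrt m\,\kappa.\]
Iterating $L$ times, starting from $\|h\|_{H^2(Q)}\leq c$, we get $\|h\|_{H^2(Q_L)}\leq c\sqrt m\,\kappa$. Consequently, $\omega$ and the term $\Lo$ in (\ref{dw}) satisfy
\begin{equation}\label{small}
\|\omega\|_{H^1(Q_L)}+\|\Lo\|_{H^1(Q_L)}\leq c\,r^{-1/4}\kappa.
\end{equation}

\emph{Step 3: the test function.}
Choose $j$ with $t_j\neq\tilde t_j$, and put $g_0=g(p_j)$ and $v_0=v(p_j)$. These depend on $r$, but they stay in a compact set of pairs made of a metric and a non-zero vector. We let $r\to0$ along a sequence for which they converge, and we choose $a$ by Lemma \ref{pairing} for the limit. Then $|I(g_0,v_0,a)|\geq I_0>0$ for small $r$ in the sequence.

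With $\Phi_a$ built from $g_0$, we set
\[\Phi(z)=\Phi_a\Big(\frac{z-p_j}{r}\Big),\qquad \varphi(z)=\chi\Big(\frac{z-p_j}{r^{1/2}}\Big)\Phi(z),\]
where $\chi$ is a fixed cut-off function supported in the unit ball and equal to $1$ near the origin. We multiply (\ref{dw}) by $\varphi$ and integrate:
\begin{equation}\label{tested}
\int\varphi\;v^c\Box\p_c\mu\,dz=\int\varphi\,P\omega\,dz-\int\varphi\,\Lo\,dz.
\end{equation}

\emph{Step 4: the contradiction.}
The support of $\varphi$ meets only the $j$-th term of $\mu$. On the support of that term we have $\varphi=\Phi$, $g=g_0+O(r)$ and $v=v_0+O(r)$. The left-hand side of (\ref{tested}) is thus equal to
\begin{equation}\label{lhs}
\pm\kappa\,r^{n/2}\big(I(g_0,v_0,a)+O(r)\big).
\end{equation}
By the Sobolev inequality, (\ref{decay}) and (\ref{small}),
\[\Big|\int\varphi\,\Lo\,dz\Big|\leq\|\varphi\|_{L^{2n/(n+2)}}\|\Lo\|_{L^{2n/(n-2)}(Q_L)}\leq c\,r^{3/4}\kappa\,r^{n/2}.\]
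For the remaining term, integration by parts gives $\int\varphi P\omega\,dz=\int Z^b\p_b\omega\,dz$, with
\[Z^b=2\varphi\,g^{ab}\p_a\lambda-\lambda g^{ab}\p_a\varphi-\lambda\varphi\,\p_ag^{ab}.\]
We compare $Z$ with $Z_0^b=2\Phi g_0^{1b}-xg_0^{ab}\p_a\Phi$, which is divergence-free on $\R^n$ by Lemma \ref{test}, because $p_j\in\Pi$. On the support of $\varphi$, both $g-g_0$ and $\lambda$ are $O(r^{1/2})$, while $\lambda-x=O(r^N)$ and $\p(\lambda-x)=O(r^{N-1})$. The cut-off has an effect only at distances at least $r^{1/2}/c$ from $p_j$, and its gradient multiplied by $x$ is bounded. So (\ref{decay}) gives
\[|Z-Z_0|\leq c\,r^{1/2}\Big(1+\frac{|z-p_j|}{r}\Big)^{-n},\qquad\text{hence}\qquad \|Z-Z_0\|_{L^2}\leq c\,r^{1/2}r^{n/2}.\]
Let $\chi_0$ be a fixed cut-off function supported in the interior of $Q_L$ and equal to $1$ on $\frac13Q$. Using (\ref{small}) once more,
\[\Big|\int Z^b\p_b\omega\,dz\Big|=\Big|\int(Z-Z_0)^b\,\p_b(\chi_0\omega)\,dz\Big|\leq c\,r^{1/4}\kappa\,r^{n/2}.\]
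Comparing these two bounds with (\ref{lhs}), we obtain $I_0\leq c\,r^{1/4}$, which is false for small $r$.
\end{proof}

By the Arzel\`a--Ascoli theorem, $\G_A(Q)$ is compact in the $C^3$ topology. The smooth tensors that agree on $Q$ with the Ricci tensor of an element of $\G_A(Q)$ therefore form a closed set. A first consequence is that solvability at a simple point is never guaranteed by the Taylor series of $R$.

\begin{thm}\label{flat}
Let $p$ be a simple point of $R\in\SM$, and write $R$ as in (\ref{dec}). There are smooth functions $u$, supported in an arbitrarily small neighbourhood of $p$, arbitrarily small in $C^\infty$ and vanishing on $\{\lambda\leq0\}$, such that $R+u\,\theta\otimes\theta$ is not solvable at $p$.
\end{thm}
\begin{proof}
Take $x=\lambda$ and a small cube $Q$ centred at $p$. Let $\mathcal X$ be the Fr\'echet space of smooth functions supported in $Q\cap\{x\geq0\}$. For positive integers $i,A$, let $\mathcal X_{i,A}$ be the closed set of those $u\in\mathcal X$ for which $R_u$ is the Ricci tensor of an element of $\G_A(\frac1iQ)$.

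Fix $u\in\mathcal X$. As $u$ vanishes to infinite order on $\Sigma$, the functions $(x+u,y)$ are coordinates near $p$, and $\{x+u>0\}=\{x>0\}$ there. We apply Proposition \ref{key} to $R_u$ in these coordinates, on a small cube contained in $\frac1iQ$. The change of coordinates only modifies the value of $A$. We conclude that $u$ is not an interior point of $\mathcal X_{i,A}$. By Baire's theorem, the complement of the union of the $\mathcal X_{i,A}$ is dense in $\mathcal X$. This union contains every $u$ for which $R_u$ is solvable at $p$.
\end{proof}

We can now answer the local question for generic tensors.

\begin{thm}\label{generic}
Let $M$ be a manifold of dimension $n\geq3$. There is a residual subset $\mathcal R$ of $\SM$ such that, for every $R\in\mathcal R$ and every $p\in M$, the following are equivalent:
\begin{enumerate}
\item $R$ is nondegenerate at $p$;
\item $R$ is the Ricci tensor of a smooth metric near $p$;
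\item $R$ is the Ricci tensor of a metric of class $C^4$ near $p$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose countably many closed coordinate cubes $Q_i$ whose interiors form a basis of the topology of $M$. Let $\mathcal O_i$ be the open set of tensors having a simple point in the interior of $Q_i$. For $A\in\N$, let $\mathcal F_{i,A}$ be the closed set of tensors that agree on $Q_i$ with the Ricci tensor of an element of $\G_A(Q_i)$. By Lemma \ref{normal} and Proposition \ref{key}, applied on a small cube around a simple point, no element of $\mathcal O_i$ is interior to $\mathcal F_{i,A}$. Hence $\mathcal O_i\cap\mathcal F_{i,A}$ is nowhere dense.

Let $\mathcal R$ be the set of tensors that belong to none of these sets and that are transverse to the submanifolds of $S^2T^*M$ formed by the tensors of each fixed rank. It is residual, by Thom's transversality theorem.

In view of Theorem \ref{deturck}, it remains to show that $R\in\mathcal R$ is not solvable at a point $p$ where it has corank $d\geq1$. Near $p$, take the Schur complement of an invertible principal block of size $n-d$. This is a map to the symmetric $d\times d$ matrices, which vanishes at $p$ and is a submersion there by transversality. Its determinant differs from $\det R$ by a non-vanishing factor. The matrices of corank one accumulate at zero, and the differential of the determinant does not vanish at them. So every neighbourhood of $p$ contains a simple point of $R$. If $R$ were solvable at $p$, it would therefore belong to some $\mathcal O_i\cap\mathcal F_{i,A}$.
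\end{proof}

\subsection{Final remarks}
The tensors
\[R=x\,dx^2+e^{sx}\sum_{\alpha=2}^n(dz^\alpha)^2,\qquad s\in\R,\]
illustrate the results. At the origin, $2C=dx^2-s\sum_\alpha(dz^\alpha)^2$, so $R$ is solvable there if and only if $s>0$. For $s>0$, the addition of a suitable term $u\,dx^2$ with $u=0$ on $\{x\leq0\}$ preserves all the formal solutions and destroys all the actual ones.

Theorem \ref{generic} also has a global consequence. If the Ricci tensor of a smooth metric $g$ degenerates somewhere, then the set of Ricci tensors on $M$ contains no neighbourhood of $\Ric(g)$. Indeed, an arbitrarily small change of the first jet at a degenerate point makes this point simple, and the open set of tensors so obtained has a dense intersection with $\mathcal R$.

Two questions are not decided here. Theorem \ref{analytic} does not cover analytic tensors at degenerate points that are not simple, in particular at points of corank at least two. Moreover, we have not characterized the meagre set of smooth tensors that are solvable at some degenerate point. Theorem \ref{flat} shows that such a characterization cannot be expressed in terms of the jets of $R$ along its degeneracy locus.

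\end{document}
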